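\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\eulerian}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The refined Sylvester problem]{The refined Sylvester problem:\\ A short solution by Fourier inversion}
\author{Claude}
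\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_1,\ldots,X_{d+2}$ be random points in $\R^d$. Kabluchko and Panzo found the distribution of the combinatorial type of their convex hull for (a) Gaussian points, (b) beta and beta prime points, and (c) random walks with exchangeable increments. Their proofs start from earlier formulas for expected face numbers and for angles of simplices. We give direct proofs, for the same ranges of parameters, which use none of these formulas. The type is determined by the signs of the affine dependence among the points. In cases (a) and (b) we show that the signs $\eps_1,\ldots,\eps_{d+2}$ have probability $\int w_{\eps_1}\cdots w_{\eps_{d+2}}/\int w^{d+2}$, where $w=w_++w_-$ is the splitting of an elementary function of one variable into positive and negative frequencies. In case (c) the signs are the ascents and descents of a random permutation. The conic versions are proved in the same way.
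\end{abstract}

\maketitle

\section{Introduction}

\subsection{The refined Sylvester problem and its known solutions}
Take $d+2$ random points in $\R^d$ which are a.s.\ in general affine position. Their convex hull $P$ has one of the combinatorial types $T_0^d,\ldots,T^d_{\lfloor d/2\rfloor}$, where $T_0^d$ is the simplex. Sylvester's classical question concerns the first of the numbers
$$
p_{d,m}:=\P[P\text{ has type }T_m^d],\qquad m\in\{0,\ldots,\lfloor d/2\rfloor\}.
$$
Kabluchko and Panzo~\cite{KP} computed all of them for Gaussian, beta and beta prime samples and for random walks. They expressed $p_{d,m}$ through the expected $f$-vector of $P$ and inserted known formulas for that vector.

Most of the difficulty lies in those formulas, especially for beta and beta prime samples. There one needs the expression of the expected $f$-vector through expected angles of random simplices~\cite{KTZ}, a system of recursive relations between these angles~\cite{Krec}, and the explicit solution of that system~\cite{Kang}. An analytic continuation in the parameter then completes the beta case. The treatments of $m=0$ in~\cite{GK,KS} also go through angles of beta simplices or beta cones.

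For the other two models, proofs by Gale duality are known. Frick, Newman and Pegden~\cite{FNP} showed that the Gaussian case is equivalent to Youden's demon problem, which was solved by Kuchelmeister~\cite{Kuch}; see also~\cite{CKNTW,White}. According to~\cite{KP}, Barysheva~\cite{Bar} treated random walks by Gale duality.

\subsection{Summary of results}
We prove the formulas of~\cite{KP} for the probabilities of types by computing the law of the signs of the affine dependence. Apart from the description of the types, we use only Fourier inversion, M.~Riesz's theorem on conjugate functions and the Blaschke--Petkantschin formula for hyperplanes.
\begin{itemize}
\item The relation between $p_{d,m}$ and the expected $f$-vector is an instance of inclusion--exclusion; see Section~\ref{sec:fvector}. We shall not need it to compute any probability.
\item The Gaussian formula is a single Fourier inversion; see Section~\ref{sec:gauss}.
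\item The beta and beta prime formulas follow from the same inversion, once the density is regarded as a slice of a radial function on $\R^{d+1}$; see Section~\ref{sec:beta}. The proof also shows that one term of the beta prime formula in~\cite{KP} can be deleted.
\item The formulas for random walks and for cones follow from symmetry; see Sections~\ref{sec:walks} and~\ref{sec:cones}.
\end{itemize}

The main new step is Lemma~\ref{lem:slices}, which replaces the theory of beta angles. It builds on several older ideas. Kingman~\cite{Kingman} solved Sylvester's problem for the ball by viewing it as a section of a ball of one dimension higher, and the behaviour of beta-type densities under slicing goes back to Miles and Ruben~\cite{Miles,RM}. The first two steps in the proof of the lemma are those that give Drury's identity for the Radon transform~\cite{Drury} (see also~\cite{Christ,Rubin}), except that we keep track of the signs of the barycentric coordinates.

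For the remaining models we claim brevity rather than new ideas. The Gaussian proof joins the invariance observed in~\cite{FNP}, in the form used in~\cite{CKNTW}, to the Fourier method of Daniels and Rogers~\cite{Rogers} for regular simplices. We have not seen the thesis~\cite{Bar}, and our argument for random walks may well coincide with the one given there.

\section{Preliminaries}

Throughout, $d\geq1$ and $n:=d+2$. For $\eps\in\{+,-\}^n$ we put
$$
L:=\{y\in\R^n: y_1+\ldots+y_n=0\},\qquad L_\eps:=\{y\in L:\eps_iy_i>0\text{ for all }i\}.
$$

\subsection{Types and affine dependences}\label{sec:types}
An affine dependence of $x_1,\ldots,x_n\in\R^d$ is a vector $y\in L$ with $\sum y_ix_i=0$. The points are in general position if and only if their dependences form a line spanned by a vector without zero coordinates. The positive and the negative coordinates of this vector give the two parts of the Radon partition. The convex hull has type $T_m^d$ exactly when these parts have $m+1$ and $d+1-m$ elements, in some order; see~\cite[Section~6.1]{Gruenbaum}.

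Given random points $X_1,\ldots,X_n$ in general position, choose one of their two dependences of unit length by a fair coin and call it $\lambda$. Let $K$ be the number of positive coordinates of $\lambda$. Since $K$ and $n-K$ have the same law,
\begin{equation}\label{eq:type}
p_{d,m}=\eta_{d,m}\,\P[K=m+1]=\eta_{d,m}\,\P[K=d+1-m],\qquad \eta_{d,m}:=1+\ind_{\{m\neq d/2\}}.
\end{equation}
For $x=(x_1,\ldots,x_n)$ in general position, let $\chi_\eps(x)=1/2$ if $x$ has a dependence in $L_\eps$. In all other cases let $\chi_\eps(x)=0$. Then $\P[\lambda\in L_\eps]=\E\chi_\eps(X_1,\ldots,X_n)$, and $\sum_\eps\chi_\eps=1$ almost everywhere.

\subsection{Positive and negative frequencies}
For a Schwartz function $w$ on $\R$ write
$$
\widehat w(y):=\int_\R w(t)\eee^{-\ii ty}\dd t,\qquad w_\pm(t):=\frac1{2\pi}\int_{\{\pm y>0\}}\widehat w(y)\eee^{\ii ty}\dd y.
$$
Then $w_++w_-=w$, and $w_-(t)=w_+(-t)$ if $w$ is even. Moreover,
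\begin{equation}\label{eq:inversion}
\int_{L_\eps}\prod_{i=1}^n\widehat w(y_i)\dd y_1\cdots\dd y_{n-1}=(2\pi)^{n-1}\int_\R\prod_{i=1}^nw_{\eps_i}(t)\dd t.
\end{equation}
Indeed, the left-hand side is the value at $0$ of the convolution of the $n$ functions $\widehat w(y)\ind_{\{\eps_iy>0\}}$. They belong to $L^1\cap L^2$, so the convolution is continuous and has an integrable Fourier transform. Thus~\eqref{eq:inversion} is the inversion formula at $0$.

We shall use the theorem of M.~Riesz in the following form; see~\cite[Chapter~V]{Titchmarsh}. For $1<p<\infty$, the maps $w\mapsto w_\pm$ extend to bounded operators on $L^p(\R)$, and for $w\in L^p(\R)$,
\begin{equation}\label{eq:cauchy}
w_+(t)=\lim_{\delta\downarrow0}\frac1{2\pi\ii}\int_\R\frac{w(s)}{s-t-\ii\delta}\dd s\qquad\text{for almost all }t.
\end{equation}

\subsection{The Blaschke--Petkantschin formula}
The symbol $\doteq$ stands for equality up to a positive factor that depends only on $d$. Let $\Delta(x)$ be the volume of the simplex with vertices $x_1,\ldots,x_{d+1}\in\R^d$. If a Borel function $g\geq0$ on $(\R^{d+1})^{d+1}$ is invariant under simultaneous rotations of its arguments, then
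\begin{equation}\label{eq:BP}
\int_{(\R^{d+1})^{d+1}}g(z)\dd z\doteq\int_\R\int_{(\R^d)^{d+1}}g\big((x_1,t),\ldots,(x_{d+1},t)\big)\,\Delta(x)\dd x\dd t.
\end{equation}
This is~\cite[Theorem~7.2.7]{SW} for hyperplanes, with the normal direction integrated out.

\section{Types of convex hulls}

In this section $m\in\{0,\ldots,\lfloor d/2\rfloor\}$.

\subsection{Types and the expected \texorpdfstring{$f$}{f}-vector}\label{sec:fvector}
Let $f_\ell(P)$ count the $\ell$-dimensional faces of $P$, with $f_{-1}(P)=1$ for the empty face.

\begin{theorem}[Types from face numbers; {\cite[Theorem~3.1]{KP}}]\label{theo:fvector}
If $X_1,\ldots,X_{d+2}\in\R^d$ are a.s.\ in general affine position, then
\begin{equation}\label{eq:fvector}
p_{d,m}=\frac{\eta_{d,m}}2\sum_{\ell=-1}^m(-1)^{m+\ell}\binom{d+1-\ell}{d+1-m}\left(\binom{d+2}{\ell+1}-\E f_\ell(P)\right).
\end{equation}
The term with $\ell=-1$ is zero.
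\end{theorem}

\begin{proof}
Let $-1\leq\ell\leq d-1$. A set of $\ell+1$ of the points spans a face if and only if some affine function vanishes on it and is positive at the other $r:=d+1-\ell$ points. The vectors of values of affine functions at $X_1,\ldots,X_n$ form the hyperplane $\lambda^\perp$. Hence the condition says that $\lambda$ takes both signs on those $r$ points, and
\begin{equation}\label{eq:nonfaces}
\binom n{\ell+1}-f_\ell(P)=\binom Kr+\binom{n-K}r.
\end{equation}
The right-hand side has mean $2\,\E\binom Kr$. Comparing coefficients in $z^K=(1+(z-1))^K$ gives $\ind_{\{K=k\}}=\sum_{r=k}^n(-1)^{r-k}\binom rk\binom Kr$. Take expectations for $k=d+1-m$ and use~\eqref{eq:type}.
\end{proof}

\subsection{Gaussian points}\label{sec:gauss}
Let $\Phi$ be the standard normal distribution function, regarded as an entire function.

\begin{theorem}[Gaussian points; {\cite[Theorem~3.2]{KP}}]\label{theo:gauss}
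For $n=d+2$ independent standard Gaussian points in $\R^d$,
$$
p_{d,m}=\frac{\eta_{d,m}}{\sqrt{2\pi}}\binom n{m+1}\int_\R\eee^{-x^2/2}\,\Phi^{m+1}\Big(\frac{\ii x}{\sqrt n}\Big)\,\Phi^{d+1-m}\Big(-\frac{\ii x}{\sqrt n}\Big)\dd x.
$$
\end{theorem}

\begin{proof}
The law of the $d\times n$ matrix $(X_1,\ldots,X_n)$ is invariant under right multiplication by orthogonal matrices, in particular by those preserving $L$. So $\lambda$ is uniform on the unit sphere of $L$, and $\P[\lambda\in L_\eps]$ is the standard Gaussian measure of $L_\eps$ in $L$. Up to a factor independent of $\eps$, this is the left-hand side of~\eqref{eq:inversion} for $w(t)=\eee^{-t^2/2}$. Summation over $\eps$ identifies the factor, and we get
\begin{equation}\label{eq:signs}
\P[\lambda\in L_\eps]=\frac{\int_\R w_{\eps_1}(t)\cdots w_{\eps_n}(t)\dd t}{\int_\R w^n(t)\dd t}.
\end{equation}
Here $\int w^n=\sqrt{2\pi/n}$ and $w_\pm(t)=(2\pi)^{-1/2}\int_0^\infty\eee^{-y^2/2\pm\ii ty}\dd y=\eee^{-t^2/2}\Phi(\pm\ii t)$. Sum over all $\eps$ with $m+1$ plus signs, substitute $t=x/\sqrt n$ and use~\eqref{eq:type}.
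\end{proof}

\begin{remark}
A standard normal sample of size $n$, centred at its empirical mean, is a standard Gaussian vector in $L$. So~\eqref{eq:signs} also gives the solution~\cite{Kuch} of Youden's problem.
\end{remark}

\subsection{Beta and beta prime points}\label{sec:beta}
The beta distribution on $\R^d$ with parameter $\beta>-1$ has density proportional to $(1-\|x\|^2)^\beta$ on the open unit ball. For $\beta=-1$ it is defined as the weak limit for $\beta\downarrow-1$, which is the uniform distribution on the unit sphere. The beta prime distribution with parameter $\beta>d/2$ has density proportional to $(1+\|x\|^2)^{-\beta}$. In dimension one the normalizing constants are, respectively,
$$
c_\beta=\frac{\Gamma(\beta+\frac32)}{\sqrt\pi\,\Gamma(\beta+1)},\qquad\widetilde c_\beta=\frac{\Gamma(\beta)}{\sqrt\pi\,\Gamma(\beta-\frac12)}.
$$

\begin{theorem}[Beta-type points; {\cite[Theorems~3.9 and~3.13]{KP}}]\label{theo:beta}
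Let $X_1,\ldots,X_n$ be i.i.d.\ points in $\R^d$, where $n=d+2$, and put
$$
R_m(z):=z^{d+1-m}(1-z)^{m+1}+(-1)^mz^{d+2}.
$$
\begin{itemize}
\item[(a)] Suppose that the points are beta distributed, with $d\geq2$ and $\beta\geq-1$. With $\alpha:=2\beta+d$,
$$
p_{d,m}=\eta_{d,m}\binom n{m+1}\int_\R\frac{c_{\frac{\alpha n}2}\,R_m(G(x))}{(\cosh x)^{\alpha n+2}}\dd x,
$$
where $G(x):=\frac12+\ii\,c_{\frac{\alpha-1}2}\int_0^x(\cosh y)^\alpha\dd y$.
\item[(b)] Suppose that the points are beta prime distributed, with $\alpha:=2\beta-d>1/n$. Then
$$
p_{d,m}=\eta_{d,m}\binom n{m+1}\int_\R\frac{\widetilde c_{\frac{\alpha n}2}\,R_m(\widetilde G(x))}{(\cosh x)^{\alpha n-1}}\dd x,
$$
where $\widetilde G(x):=\frac12+\ii\,\widetilde c_{\frac{\alpha+1}2}\int_0^x(\cosh y)^{\alpha-1}\dd y$.
\end{itemize}
\end{theorem}

The invariance argument used for Gaussian points is no longer available. The following lemma shows that~\eqref{eq:signs} nevertheless holds on average over the parallel slices of a radial function on $\R^{d+1}$. In the beta-type cases all slices will be dilates of one another, so the average will be trivial.

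\begin{lemma}[Slices of a radial function]\label{lem:slices}
Let $F$ be the pointwise limit of an increasing sequence of non-negative radial functions in $C_c^\infty(\R^{d+1})$. Suppose that $w(t):=\int_{\R^d}F(x,t)\dd x$ belongs to $L^n(\R)$. Then, for all $\eps\in\{+,-\}^n$,
\begin{equation}\label{eq:slices}
\int_\R\int_{(\R^d)^n}\chi_\eps(x)\prod_{i=1}^nF(x_i,t)\dd x\dd t=\int_\R\prod_{i=1}^nw_{\eps_i}(t)\dd t.
\end{equation}
\end{lemma}

\begin{proof}
It is enough to treat $F\in C_c^\infty$. Indeed, along the approximating sequence the left-hand side converges by monotone convergence. The marginals converge to $w$ in $L^n$ by dominated convergence, so the right-hand side converges by Riesz's theorem and H\"older's inequality. Since $w$ is even, neither side changes when $\eps$ is replaced by $-\eps$, and we may assume $\eps_n=-$.

\smallskip\noindent
\emph{Step 1: Barycentric coordinates.} Substitute $x_n=a_1x_1+\ldots+a_{d+1}x_{d+1}$, where $\sum a_i=1$. Then $\mathrm{d}x_n=d!\,\Delta(x)\dd a$ with $\mathrm{d}a=\mathrm{d}a_1\cdots\mathrm{d}a_d$, and $(a,-1)$ is an affine dependence. So the left-hand side of~\eqref{eq:slices} equals $\frac{d!}2\int_{A_\eps}Q(a)\dd a$, where $A_\eps:=\{a:(a,-1)\in L_\eps\}$ and
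$$
Q(a):=\int_\R\int_{(\R^d)^{d+1}}F\Big(\sum_{i=1}^{d+1}a_ix_i,\,t\Big)\prod_{i=1}^{d+1}F(x_i,t)\,\Delta(x)\dd x\dd t.
$$

\smallskip\noindent
\emph{Step 2: Removing the Jacobian.} We have $(\sum a_ix_i,t)=\sum a_i(x_i,t)$, and $F$ is radial. Hence~\eqref{eq:BP} gives
$$
Q(a)\doteq\int_{(\R^{d+1})^{d+1}}F\Big(\sum_{i=1}^{d+1}a_iz_i\Big)\prod_{i=1}^{d+1}F(z_i)\dd z.
$$

\smallskip\noindent
\emph{Step 3: Fourier inversion.} Write the first factor as the inverse Fourier transform of $\widehat F$. We have $\widehat F(ru)=\widehat w(r)$ for all $r\in\R$ and all unit vectors $u$, since this is clear for $u=(0,\ldots,0,1)$ and $\widehat F$ is radial. Passing to polar coordinates, we obtain
$$
Q(a)\doteq\int_{\R^{d+1}}\widehat F(-v)\prod_{i=1}^{d+1}\widehat F(a_iv)\dd v\doteq\int_0^\infty\widehat w(-r)\prod_{i=1}^{d+1}\widehat w(ra_i)\,r^d\dd r.
$$
The map $(r,a)\mapsto y=(ra,-r)$ is a bijection from $(0,\infty)\times A_\eps$ onto $L_\eps$, under which $\mathrm{d}y_1\cdots\mathrm{d}y_{n-1}=r^d\dd r\dd a$. Since $\widehat w$ is a Schwartz function, Fubini's theorem and~\eqref{eq:inversion} yield
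$$
\int_{A_\eps}Q(a)\dd a\doteq\int_{L_\eps}\prod_{i=1}^n\widehat w(y_i)\dd y_1\cdots\dd y_{n-1}\doteq\int_\R\prod_{i=1}^nw_{\eps_i}(t)\dd t.
$$
This proves~\eqref{eq:slices} up to a factor depending only on $d$. The factor is $1$, because both sides of~\eqref{eq:slices} sum over $\eps$ to $\int w^n$.
\end{proof}

To treat both families together, put $\kappa=-1$ in the beta case and $\kappa=+1$ in the beta prime case, so that $\alpha=2\beta-\kappa d$. Let
\begin{equation}\label{eq:w}
I:=\{t\in\R:1+\kappa t^2>0\},\qquad w(t):=(1+\kappa t^2)^{-\kappa\alpha/2}\ \text{ on }I,\qquad w:=0\ \text{ outside }I.
\end{equation}
We need the functions $w_\pm$ only on $I$. They are given by the next lemma, whose short proof is in Section~\ref{sec:aux}.

\begin{lemma}\label{lem:wplus}
Let $\alpha>0$. Put $b:=c_{\frac{\alpha-1}2}$ if $\kappa=-1$, and $b:=\widetilde c_{\frac{\alpha+1}2}$ if $\kappa=+1$. Then, for almost all $t\in I$,
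$$
w_\pm(t)=w(t)\left(\frac12\pm\ii b\int_0^t\frac{\mathrm{d}s}{(1+\kappa s^2)\,w(s)}\right).
$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theo:beta}]
We postpone the case $\beta=-1$. The hypotheses then ensure that $\alpha>0$ and $w\in L^n(\R)$. The density of $X_1$ is $f(x)=c\,(1+\kappa\|x\|^2)^{-\kappa\beta}$ where the bracket is positive, and $0$ elsewhere. Define $F$ on $\R^{d+1}$ by the same expression with the same constant $c$. Multiplying $F$ by smooth radial cut-off functions gives the approximating sequence required in Lemma~\ref{lem:slices}. For $t\notin I$ we have $F(\cdot,t)=0$. For $t\in I$ and $\rho:=\sqrt{1+\kappa t^2}$,
$$
F(x,t)=\rho^{-2\kappa\beta}f(x/\rho)=w(t)\cdot\rho^{-d}f(x/\rho).
$$
Thus $F(\cdot,t)$ is $w(t)$ times the density of $\rho X_1$, and the marginal of $F$ is the function~\eqref{eq:w}. Dilations do not change affine dependences, so the left-hand side of~\eqref{eq:slices} is $\P[\lambda\in L_\eps]\int w^n$. In other words, \eqref{eq:signs} holds.

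The coordinates of $\lambda$ cannot all be positive, so~\eqref{eq:signs} gives $\int w_+^n=0$. Together with~\eqref{eq:type} and~\eqref{eq:signs}, this allows us to write
\begin{equation}\label{eq:both}
p_{d,m}=\frac{\eta_{d,m}}{\int w^n}\binom n{m+1}\int_\R\Big(w_+^{d+1-m}w_-^{m+1}+(-1)^mw_+^n\Big)\dd t.
\end{equation}
Outside $I$ we have $w_-=-w_+$, and the integrand vanishes. On $I$ it equals $w^nR_m(w_+/w)$.

In case (a) we have $\int w^n=1/c_{\alpha n/2}$. The substitution $t=\tanh x$ turns $w^n\dd t$ into $(\cosh x)^{-\alpha n-2}\dd x$ and, by Lemma~\ref{lem:wplus}, $w_+/w$ into $G(x)$. In case (b) we have $\int w^n=1/\widetilde c_{\alpha n/2}$. The substitution $t=\sinh x$ turns $w^n\dd t$ into $(\cosh x)^{1-\alpha n}\dd x$ and $w_+/w$ into $\widetilde G(x)$. This proves both formulas.

Finally, let $\beta\downarrow-1$ in (a). The type is locally constant on configurations in general position, and for $d\geq2$ uniform points on the sphere are a.s.\ in general position. Hence $p_{d,m}$ tends to its value at $\beta=-1$. So does the right-hand side, by dominated convergence: uniformly in $\alpha\in[d-2,d]$ we have $|1-G(x)|=|G(x)|\leq C(1+|x|)(\cosh x)^\alpha$, so the integrand is bounded by a multiple of $(1+|x|)^n(\cosh x)^{-2}$.
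\end{proof}

\begin{remark}
The term $(-1)^mz^{d+2}$ of $R_m$ serves only to cancel the contribution of $\R\setminus I$ to~\eqref{eq:both}. In the beta prime case $I=\R$, and the term can be omitted. Indeed, $\int w_+^n=0$ then reads
$$
\int_\R\widetilde G(x)^n(\cosh x)^{1-\alpha n}\dd x=0\qquad\text{for all }\alpha>1/n.
$$
This corrects~\cite[Remark~3.14]{KP}, according to which the integral can be non-zero.
\end{remark}

\begin{example}[Beta prime points with $\beta=\frac d2+1$]
Here $\alpha=2$ and $w_\pm(t)=\frac12(1\mp\ii t)^{-1}$. The residue theorem gives $\int w_+^kw_-^{n-k}=4^{1-n}\pi\binom{n-2}{k-1}$ for $1\leq k\leq n-1$, and $\int w^n=4^{1-n}\pi\binom{2n-2}{n-1}$. Therefore
$$
p_{d,m}=\eta_{d,m}\binom{d+2}{m+1}\binom dm\bigg/\binom{2d+2}{d+1}.
$$
For $m=0$ this agrees with~\cite[Example~2.10]{GK}.
\end{example}

\subsection{Random walks}\label{sec:walks}
The Eulerian number $\eulerian Nk$ counts the permutations of $N$ elements with $k$ descents or, equivalently, those with $k$ ascents.

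\begin{theorem}[Random walks; {\cite[Theorem~3.17]{KP}}]\label{theo:walks}
Let $\xi_1,\ldots,\xi_{d+1}$ be exchangeable random vectors in $\R^d$, and let $S_i:=\xi_1+\ldots+\xi_i$, $S_0:=0$. Suppose that any $d$ of the vectors $S_1,\ldots,S_{d+1}$ are a.s.\ linearly independent. Then the convex hull of $S_0,\ldots,S_{d+1}$ satisfies
$$
p_{d,m}=\frac{\eta_{d,m}}{(d+1)!}\eulerian{d+1}m.
$$
\end{theorem}

\begin{proof}
The increments span $\R^d$, so the solutions of $\sum a_j\xi_j=0$ form a line. Choose one of its two unit vectors $a$ by a fair coin. Then $a_1,\ldots,a_{d+1}$ are exchangeable. Put $a_0=a_{d+2}=0$. Summation by parts shows that $(a_i-a_{i+1})_{i=0}^{d+1}$ spans the affine dependences of $S_0,\ldots,S_{d+1}$. By the independence assumption its coordinates with $i\geq1$ are non-zero; in particular $a_1\neq a_2$ and $a_{d+1}\neq0$. By exchangeability, the numbers $0,a_1,\ldots,a_{d+1}$ are a.s.\ distinct.

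It follows that the points are in general position, and that $K$ can be taken to be the number of descents of $0,a_1,\ldots,a_{d+1}$ read around a circle. All $(d+1)!$ cyclic arrangements of the ranks of these numbers are equally likely. Cutting the circle at the largest entry and deleting that entry removes one ascent and one descent, and leaves a uniform permutation of $d+1$ elements. Hence $\P[K=m+1]=\eulerian{d+1}m/(d+1)!$, and~\eqref{eq:type} applies.
\end{proof}

\section{Types of cones}\label{sec:cones}

Let $X_1,\ldots,X_n$ be random vectors in $\R^{d+1}$, any $d+1$ of which are a.s.\ linearly independent. Now let $P$ be the intersection of their positive hull with the unit sphere. For $m\in\{-1,0,\ldots,\lfloor d/2\rfloor\}$, one says that $P$ has type $T_m^d$ if it has $(m+1)(d+1-m)$ facets. We denote the probability of this event by $q_{d,m}$. Type $T_{-1}^d$ is the whole sphere, for which we put $f_{-1}(P)=0$.

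Define $\lambda$ and $K$ as in Section~\ref{sec:types}, using linear instead of affine dependences. The proof of~\eqref{eq:nonfaces} applies with linear instead of affine functions. For $r=2$ it shows that $P$ has $K(n-K)$ facets, so~\eqref{eq:type} holds for $q_{d,m}$. Consequently, so does~\eqref{eq:fvector}, where the term with $\ell=-1$ may now be non-zero. This is~\cite[Theorem~4.1]{KP}.

Let $B\eulerian nk$ be the number of signed permutations $(\sigma_1,\ldots,\sigma_n)$ for which $0,\sigma_1,\ldots,\sigma_n$ has $k$ ascents.

\begin{theorem}[Random cones; {\cite[Theorems~4.2 and~4.5]{KP}}]
In the above setting the following hold.
\begin{itemize}
\item[(a)] If the law of $(X_1,\ldots,X_n)$ is invariant under all sign changes of the vectors, then $q_{d,m}=\eta_{d,m}\binom n{m+1}/2^n$.
\item[(b)] If $X_i=\xi_1+\ldots+\xi_i$, where $\xi_1,\ldots,\xi_{n+1}$ are exchangeable and have sum $0$, then $q_{d,m}=\eta_{d,m}\eulerian{n+1}{m+1}/(n+1)!$.
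\item[(c)] If $X_i=\xi_1+\ldots+\xi_i$, where the law of $(\xi_1,\ldots,\xi_n)$ is invariant under permutations and sign changes, then $q_{d,m}=\eta_{d,m}\,B\eulerian n{m+1}/(2^nn!)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Changing the sign of $X_i$ changes the sign of $\lambda_i$. So all $2^n$ sign vectors are equally likely.

(b) The solutions of $\sum a_j\xi_j=0$, $\sum a_j=0$ form a line in $\R^{n+1}$. Choose a unit vector $a$ on it by a fair coin. It is exchangeable, and summation by parts lets us take $\lambda$ to be a positive multiple of $(a_i-a_{i+1})_{i=1}^n$. Thus $a_1\neq a_2$, so all $a_j$ are a.s.\ distinct, and $K$ counts the descents of a uniform permutation of $n+1$ elements.

(c) Choose a unit vector $a\in\R^n$ with $\sum a_j\xi_j=0$ by a fair coin, and put $a_{n+1}=0$. Again we may take $\lambda$ to be a positive multiple of $(a_i-a_{i+1})_{i=1}^n$, so $a_1\neq a_2$ and $a_n\neq0$. The law of $a$ is invariant under signed permutations. Hence $|a_1|,\ldots,|a_n|$ are a.s.\ distinct and non-zero, and the signed ranks of $a_n,\ldots,a_1$ form a uniform signed permutation. It remains to note that $K$ counts the ascents of $0,a_n,\ldots,a_1$.
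\end{proof}

Gale duality for cones spanned by more than $d+2$ independent uniform unit vectors is developed in~\cite{Kcones}.

\section{An auxiliary result}\label{sec:aux}

It remains to compute $w_\pm$ for the function~\eqref{eq:w}. This function satisfies a first order linear differential equation, and its Cauchy integral satisfies the same equation with a constant right-hand side.

\begin{proof}[Proof of Lemma~\ref{lem:wplus}]
Note that $w\in L^p(\R)$ for all large $p$. On $I$ put $u(s):=w(s)/(1+\kappa s^2)$. Then $u$ is even and $w'(s)=-\alpha su(s)$. Both $u$ and $w'$ are integrable on $I$, and $w$ tends to $0$ at the ends of $I$. The integral $\int_Iu$ equals $1/c_{\alpha/2-1}$ if $\kappa=-1$ and $1/\widetilde c_{\alpha/2+1}$ if $\kappa=+1$. In both cases $\Gamma(\frac\alpha2+1)=\frac\alpha2\Gamma(\frac\alpha2)$ gives $\frac\alpha{2\pi}\int_Iu=b$.

For $\Im\zeta>0$ let $\psi(\zeta):=\frac1{2\pi\ii}\int_I\frac{w(s)}{s-\zeta}\dd s$. Integration by parts gives $\psi'(\zeta)=\frac1{2\pi\ii}\int_I\frac{w'(s)}{s-\zeta}\dd s$, and therefore
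\begin{align*}
(1+\kappa\zeta^2)\psi'(\zeta)+\alpha\zeta\psi(\zeta)
&=\frac\alpha{2\pi\ii}\int_Iu(s)\,\frac{\zeta(1+\kappa s^2)-s(1+\kappa\zeta^2)}{s-\zeta}\dd s\\
&=\frac\alpha{2\pi\ii}\int_Iu(s)\,(\kappa s\zeta-1)\dd s=\ii b.
\end{align*}
Consider the strip $|\Re\zeta|<1$ if $\kappa=-1$, and the strip $|\Im\zeta|<1$ if $\kappa=+1$. On it $\Re(1+\kappa\zeta^2)>0$, so $w$ extends from $I$ to a holomorphic, zero-free solution of the homogeneous equation. In the upper half of the strip we thus have $(\psi/w)'=\ii b/((1+\kappa\zeta^2)w)$. Integrating, and passing to the boundary by~\eqref{eq:cauchy}, we find a constant $C$ such that
$$
w_+(t)=w(t)\left(C+\ii b\int_0^t\frac{\mathrm{d}s}{(1+\kappa s^2)\,w(s)}\right)\qquad\text{for almost all }t\in I.
$$
The integral is odd in $t$. The relations $w_-(t)=w_+(-t)$ and $w_++w_-=w$ now give $C=1/2$ and the formula for $w_-$.
\end{proof}

\begin{thebibliography}{99}

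\bibitem{Bar}
K.~Barysheva. \emph{Random convex hulls}. Diploma thesis, Saint Petersburg State University, 2025.

\bibitem{CKNTW}
S.~H. Chan, G.~Kalai, B.~Narayanan, N.~Ter-Saakov, and M.~White. Unimodality for Radon partitions of random vectors. arXiv:2507.01353, 2025.

\bibitem{Christ}
M.~Christ. Extremizers of a Radon transform inequality. arXiv:1106.0719, 2011.

\bibitem{Drury}
S.~W. Drury. Generalizations of Riesz potentials and $L^p$ estimates for certain $k$-plane transforms. \emph{Illinois J. Math.}, 28:495--512, 1984.

\bibitem{FNP}
F.~Frick, A.~Newman, and W.~Pegden. Youden's demon is Sylvester's problem. \emph{Mathematika}, 71(2):e70015, 2025.

\bibitem{Gruenbaum}
B.~Gr\"unbaum. \emph{Convex Polytopes}. Springer, second edition, 2003.

\bibitem{GK}
A.~Gusakova and Z.~Kabluchko. Sylvester's problem for beta-type distributions. \emph{Statist. Probab. Lett.}, 226:110482, 2025. arXiv:2501.00671.

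\bibitem{Kang}
Z.~Kabluchko. Angles of random simplices and face numbers of random polytopes. \emph{Adv. Math.}, 380:107612, 2021.

\bibitem{Krec}
Z.~Kabluchko. Recursive scheme for angles of random simplices, and applications to random polytopes. \emph{Discrete Comput. Geom.}, 66(3):902--937, 2021.

\bibitem{Kcones}
Z.~Kabluchko. Random polyhedral cones I: Distributional results via Gale duality. arXiv:2602.08581, 2026.

\bibitem{KP}
Z.~Kabluchko and H.~Panzo. A refinement of the Sylvester problem: Probabilities of combinatorial types. arXiv:2501.16166, 2025.

\bibitem{KS}
Z.~Kabluchko and D.~A. Steigenberger. Beta polytopes and beta cones: An exactly solvable model in geometric probability. arXiv:2503.22488, 2025.

\bibitem{KTZ}
Z.~Kabluchko, C.~Th\"ale, and D.~Zaporozhets. Beta polytopes and Poisson polyhedra: $f$-vectors and angles. \emph{Adv. Math.}, 374:107333, 2020.

\bibitem{Kingman}
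J.~F.~C. Kingman. Random secants of a convex body. \emph{J. Appl. Probab.}, 6:660--672, 1969.

\bibitem{Kuch}
F.~Kuchelmeister. On the probability of linear separability through intrinsic volumes. arXiv:2404.12889, 2024.

\bibitem{Miles}
R.~E. Miles. Isotropic random simplices. \emph{Adv. Appl. Probab.}, 3:353--382, 1971.

\bibitem{Rogers}
C.~A. Rogers. An asymptotic expansion for certain Schl\"afli functions. \emph{J. London Math. Soc.}, 36:78--80, 1961.

\bibitem{RM}
H.~Ruben and R.~E. Miles. A canonical decomposition of the probability measure of sets of isotropic random points in $\R^n$. \emph{J. Multivariate Anal.}, 10:1--18, 1980.

\bibitem{Rubin}
B.~Rubin. On the Blaschke--Petkantschin formula and Drury's identity. arXiv:1801.09113, 2018.

\bibitem{SW}
R.~Schneider and W.~Weil. \emph{Stochastic and Integral Geometry}. Springer, 2008.

\bibitem{Titchmarsh}
E.~C. Titchmarsh. \emph{Introduction to the Theory of Fourier Integrals}. Clarendon Press, Oxford, second edition, 1948.

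\bibitem{White}
M.~White. Radon partitions of random Gaussian polytopes. arXiv:2507.05449, 2025.

\end{thebibliography}

\end{document}
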